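# A short proof of the Ferrari–Marić theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Marić proved that the stationary Fleming–Viot particle system converges to the unique quasi-stationary distribution when the regeneration rate $\alpha$ exceeds the maximal absorption rate $C$. We give a short, self-contained proof. Let $D_k$ be the total variation distance between $k$ stationary particles and $k$ independent quasi-stationary ones. The stationarity equation gives
$$\alpha\,(D_k-D_{k-1})\le C\,(D_{k+1}-D_k)+C\,\frac{k-1}{N-1},$$
and the theorem follows by downward induction on $k$, with an explicit error of the optimal order $1/N$.

## 1. Introduction

### Setting and theorem

Let $\Lambda$ be a countable set with at least two points. Consider a Markov chain on $\Lambda\cup\{0\}$ with jump rates $q(x,y)$, absorbed at $0$. Assume that the total jump rate from every state is at most $\beta<\infty$. Put
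$$\kappa(x)=q(x,0),\qquad C=\sup_{x\in\Lambda}\kappa(x)>0,\qquad a(y)=\inf_{x\in\Lambda\setminus\{y\}}q(x,y),\qquad \alpha=\sum_{y\in\Lambda}a(y).$$
Note that $\alpha\le 2\beta$. Irreducibility is not needed.

Let $Q=(q(x,y))_{x,y\in\Lambda}$, with the diagonal chosen so that row $x$ sums to $-\kappa(x)$. It is a bounded operator on $\ell^1(\Lambda)$. Started from a law $\mu$ and conditioned on survival up to time $t$, the chain has law
$$\varphi_t^\mu=\frac{\mu e^{tQ}}{(\mu e^{tQ})(\Lambda)}.$$
A law $\nu$ on $\Lambda$ is a *quasi-stationary distribution* (QSD) if $\varphi^\nu_t=\nu$ for all $t$.

The *Fleming–Viot process* consists of $N\ge2$ particles $\xi=(\xi_1,\dots,\xi_N)\in\Lambda^N$. They move independently with rates $q$, except that an absorbed particle jumps at once to the position of one of the other $N-1$, chosen uniformly. Write $L$ for its generator and $m=\frac1N\sum_i\delta_{\xi_i}$ for the empirical measure.

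For a law $\rho$ on $\Lambda^N$, let $\rho_k$ be the law of the first $k$ coordinates. Let $d(\mu,\mu')=\frac12\|\mu-\mu'\|_1\le1$ be the total variation distance.

**Theorem 1.** *Assume $\alpha>C$ and put $\theta=C/(\alpha-C)$. There is a unique QSD $\nu$, and for each $N$ the Fleming–Viot process has a unique invariant law $\pi$. For $1\le k\le N$,*
$$d(\pi_k,\nu^{\otimes k})\le\frac{\binom k2\theta+k\theta^2}{N-1}.\tag{1}$$
*For every $f:\Lambda\to[0,1]$,*
$$\mathbb E_\pi\big(m(f)-\nu(f)\big)^2\le\frac{1+\theta+2\theta^2}{N}.\tag{2}$$

Taking $f=\mathbf 1_{\{x\}}$ and $N\to\infty$ gives the main theorem of Ferrari and Marić [3, Theorem 1.4]. Section 2 contains the whole proof. Section 3 obtains the other three theorems of [3] by the same method.

### Previous proofs

Ferrari and Marić [3] construct the process from the infinite past and bound correlations by a fourfold coupling of backward dependence sets. They prove tightness by sorting the particles into types, and identify the subsequential limits using a uniqueness theorem of Jacka and Roberts [5]. This gives no rate of convergence to $\nu$.

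The simplest complete alternative I know is due to Cloez and Thai [2], who work under a weaker hypothesis (see Section 4). They couple two particle systems to get a Wasserstein contraction and deduce covariance bounds through the carré du champ. They then prove a finite-time approximation by Gronwall's lemma and combine it with the long-time contraction. The result is $\mathbb E_\pi|m(f)-\nu(f)|=O(N^{-s})$ for some $s>0$. Journel and Monmarché [6] develop a related coupling method for diffusions.

Cloez and Corujo [1], following Rousset's martingale method [11], obtain $L^p$ errors of order $N^{-1/2}$ uniformly in time, as well as bias bounds. Their setting is more general, but exponential convergence of $\varphi^\mu_t$ is a hypothesis that must be checked separately. The order of the bound (2) is therefore already known.

### What is new

The contribution is the proof. It compares $\pi$ directly with a product measure, using the equation $\pi L=0$, and one scalar inequality controls both the bias and the correlations. It needs no coupling of processes, backward construction, martingale, tightness argument or finite-time approximation. The only theorem it invokes is Banach's fixed point theorem. The explicit bound (1) is a by-product that I have not seen stated before.

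Several ingredients are borrowed:

- The splitting of the dynamics into three moves is that of [3].
- Bounding the Lipschitz constant of a mean-field map by counting the arguments it reads appears in Mach, Sturm and Swart [9].
- Comparing all $k$-particle marginals at once is the classical BBGKY idea. Lacker [7] and Lacker and Le Flem [8] turn it into differential inequalities for relative entropies. On bounded time intervals, total variation bounds of order $k^2/N$ for jump systems appear in [4, 10].

## 2. Proof of Theorem 1

We use the following elementary properties of $d$. It is complete and jointly convex. It does not increase when the same Markov kernel is applied to both arguments. Finally, $d(\mu\otimes\mu,\mu'\otimes\mu')\le2d(\mu,\mu')$.

### Step 1. Three moves, and the invariant law

Put $\gamma=\alpha+\beta+C$. To *update* a particle at $x$ with a partner at $z$, choose one of the following moves.

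| Move | Probability | Effect | Reads |
|---|---|---|---|
| reset | $\alpha/\gamma$ | take a new position with law $a/\alpha$ | nothing |
| walk | $\beta/\gamma$ | go to $y\in\Lambda\setminus\{x\}$ with probability $(q(x,y)-a(y))/\beta$, otherwise stay | $x$ |
| copy | $C/\gamma$ | go to $z$ with probability $\kappa(x)/C$, otherwise stay | $x$ and $z$ |

If $\alpha=0$ there are no resets. The law $U(x,z;\cdot)$ of the new position satisfies
$$\gamma\,\big(U(x,z;\cdot)-\delta_x\big)=Q(x,\cdot)+\kappa(x)\,\delta_z,\tag{3}$$
because the two sides agree off $x$ and both have total mass zero.

Let $K_i$ be the Markov kernel on $\Lambda^N$ that updates particle $i$ with a uniformly chosen partner $j\ne i$. By (3),
$$L=\gamma\sum_{i=1}^N(K_i-I)=N\gamma\,(K-I),\qquad\text{where } K=\frac1N\sum_{i=1}^NK_i.\tag{4}$$

With probability $\varepsilon=(\alpha/(N\gamma))^N$, the first $N$ steps of $K$ reset particles $1,\dots,N$ in turn, which erases the initial state. Hence $K^N$ contracts $d$ by the factor $1-\varepsilon$. If $\alpha>0$, Banach's theorem gives a unique law $\pi$ with $\pi K=\pi$, that is, $\pi L=0$. By uniqueness, $\pi$ is exchangeable.

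### Step 2. The QSD

Let $T\mu=\sum_{x,z}\mu(x)\mu(z)U(x,z;\cdot)$ be the law after an update when the particle and its partner are independent with law $\mu$. Averaging (3) gives $\gamma(T\mu-\mu)=\mu Q+\mu(\kappa)\mu$. Differentiating the definition of $\varphi_t=\varphi_t^\mu$ therefore gives
$$\varphi_t'=\varphi_tQ+\varphi_t(\kappa)\varphi_t=\gamma\,(T\varphi_t-\varphi_t).\tag{5}$$
So every QSD is a fixed point of $T$. Conversely, if $T\nu=\nu$ then $\nu Q=-\nu(\kappa)\nu$. Hence $\nu e^{tQ}=e^{-\nu(\kappa)t}\nu$, and $\nu$ is a QSD.

The three moves read zero, one and two positions, so
$$d(T\mu,T\mu')\le\frac{\beta+2C}{\gamma}\,d(\mu,\mu').\tag{6}$$
The factor is less than $1$ when $\alpha>C$. By Banach's theorem there is then a unique QSD $\nu$.

### Step 3. One update, seen by $k$ particles

We now count in the same way for $k$ particles.

**Lemma.** *Let $\rho$ be an exchangeable law on $\Lambda^N$ and $\mu$ a law on $\Lambda$. Put $D_k=d(\rho_k,\mu^{\otimes k})$ for $1\le k\le N$. Put $D_0=0$, and let $D_{N+1}\ge0$ be arbitrary. Then, for $1\le i\le k\le N$,*
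$$\gamma\,d\Big((\rho K_i)_k,\ \mu^{\otimes(i-1)}\otimes T\mu\otimes\mu^{\otimes(k-i)}\Big)\le\alpha D_{k-1}+\beta D_k+CD_{k+1}+C\,\frac{k-1}{N-1}.$$

*Proof.* Define three Markov kernels with values in $\Lambda^k$:

- $R$, on $\Lambda^{k-1}$, inserts in place $i$ a new coordinate with law $a/\alpha$.
- $W$, on $\Lambda^k$, applies the walk move to coordinate $i$.
- $M$, on $\Lambda^{k+1}$, applies the copy move to coordinate $i$ with partner $k+1$, and then deletes the partner.

Under $K_i$, the move and the partner $j$ are chosen independently of the configuration. We have $j\le k$ with probability $p=(k-1)/(N-1)$. When $j>k$, exchangeability shows that $(\xi_1,\dots,\xi_k,\xi_j)$ has law $\rho_{k+1}$. Hence
$$\gamma\,(\rho K_i)_k=\alpha\,\rho_{k-1}R+\beta\,\rho_kW+C\big[(1-p)\,\rho_{k+1}M+p\,\sigma\big]$$
for some law $\sigma$ on $\Lambda^k$. For $k=N$ we have $p=1$, and the term with $\rho_{k+1}$ is absent. By the definition of $T$,
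$$\gamma\,\mu^{\otimes(i-1)}\otimes T\mu\otimes\mu^{\otimes(k-i)}=\alpha\,\mu^{\otimes(k-1)}R+\beta\,\mu^{\otimes k}W+C\,\mu^{\otimes(k+1)}M.$$
Compare the two expressions term by term, bounding the distance from $\sigma$ by $1$. This gives the bound $\alpha D_{k-1}+\beta D_k+C(1-p)D_{k+1}+Cp$. ∎

### Step 4. Stationarity and induction

Apply the lemma with $\rho=\pi$, $\mu=\nu=T\nu$ and $D_{N+1}=D_N$. Updating a particle $i>k$ does not change the first $k$ coordinates. So $\pi L=0$ and (4) give
$$\pi_k=\frac1k\sum_{i=1}^k(\pi K_i)_k.$$
By convexity and the lemma,
$$(\alpha+\beta+C)D_k\le\alpha D_{k-1}+\beta D_k+CD_{k+1}+C\,\frac{k-1}{N-1}.$$
The terms in $\beta$ cancel. With $u_k=(N-1)(D_k-D_{k-1})$, what remains is
$$\alpha u_k\le C\,(u_{k+1}+k-1)\quad(1\le k\le N),\qquad u_{N+1}=0.\tag{7}$$

We claim that $u_k\le\theta(k-1+\theta)$. This holds for $k=N+1$. If it holds for $k+1$, then, since $C/\alpha=\theta/(1+\theta)$,
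$$u_k\le\frac{\theta}{1+\theta}\big(\theta(k+\theta)+k-1\big)=\theta\,(k-1+\theta).$$
Summing the bounds on $u_1,\dots,u_k$ proves (1).

To prove (2), let $s=\nu(f)$ and $g=f-s$. The function $g\otimes g$ has mean zero under $\nu^{\otimes2}$. Its values lie in $[-s(1-s),\max(s,1-s)^2]$, an interval of length at most $1$. Thus $\pi_2(g\otimes g)\le D_2$, and by exchangeability
$$\mathbb E_\pi\,m(g)^2=\frac1N\,\pi_1(g^2)+\frac{N-1}N\,\pi_2(g\otimes g)\le\frac{1+(N-1)D_2}{N}.\tag{8}$$
By (1), $(N-1)D_2\le\theta+2\theta^2$. This completes the proof of Theorem 1. ∎

## 3. The other theorems of Ferrari and Marić

Together with Theorem 1, parts (a), (b) and (c) below contain Theorems 1.3, 1.1 and 1.2 of [3], respectively. Put $r=\alpha-C$, which may now have either sign, and
$$h(t)=C\int_0^te^{-rs}\,ds,\qquad b(t)=C\int_0^te^{-2rs}\,ds.$$

**Theorem 2.**

*(a) If $\alpha>0$, the law of the Fleming–Viot process converges in total variation to its unique invariant law, from any initial law.*

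*(b) If $\alpha>C$, then $d(\varphi^\mu_t,\nu)\le e^{-rt}d(\mu,\nu)$ for every law $\mu$.*

*(c) Let $\alpha\ge0$ be arbitrary, and let $\rho(t)=\mu^{\otimes N}e^{tL}$. For $1\le k\le N$ and $f:\Lambda\to[0,1]$,*
$$d\big(\rho_k(t),(\varphi_t^\mu)^{\otimes k}\big)\le\frac{k(k-1)\,b(t)+k\,h(t)^2}{N-1},$$
$$\mathbb E_{\rho(t)}\big(m(f)-\varphi^\mu_t(f)\big)^2\le\frac{1+2b(t)+2h(t)^2}{N}.$$

When $\alpha>C$ we have $b\le\theta/2$ and $h\le\theta$, so the bounds in (c) are uniform in time.

*Proof.* (a) By Step 1, $\rho K^n\to\pi$ for every law $\rho$. By (4), $\rho e^{tL}$ is the average of $\rho K^n$ over a Poisson variable $n$ of mean $N\gamma t$. So it also tends to $\pi$.

(b) By (5) and $T\nu=\nu$,
$$e^{\gamma t}(\varphi_t-\nu)=\mu-\nu+\gamma\int_0^te^{\gamma s}(T\varphi_s-T\nu)\,ds.$$
By (6) and Gronwall's lemma, $e^{\gamma t}d(\varphi_t,\nu)\le e^{(\beta+2C)t}d(\mu,\nu)$. This is the claim, since $\gamma-\beta-2C=r$.

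(c) The law $\rho(t)$ is exchangeable. By (4) and (5),
$$\Big(\frac{\mathrm d}{\mathrm dt}+k\gamma\Big)\big(\rho_k(t)-\varphi_t^{\otimes k}\big)=\gamma\sum_{i=1}^k\Big[(\rho(t)K_i)_k-\varphi_t^{\otimes(i-1)}\otimes T\varphi_t\otimes\varphi_t^{\otimes(k-i)}\Big].$$
Let $D_k(t)=d(\rho_k(t),\varphi_t^{\otimes k})$, with $D_0=D_{N+1}=0$. Since $D_k(0)=0$, integrating and applying the lemma gives
$$D_k(t)\le\int_0^tke^{-k\gamma(t-s)}\Big[\alpha D_{k-1}(s)+\beta D_k(s)+CD_{k+1}(s)+C\frac{k-1}{N-1}\Big]ds.\tag{9}$$

Put $v_k=\big(k(k-1)b+kh^2\big)/(N-1)$ for $0\le k\le N+1$. We have $b'=C-2rb$. The identities $2b=h(1+e^{-rt})$ and $rh=C(1-e^{-rt})$ give $(h^2)'=2Cb-rh^2$. Therefore
$$v_k'=k\alpha(v_{k-1}-v_k)+kC(v_{k+1}-v_k)+Ck\,\frac{k-1}{N-1},\qquad v_k(0)=0.$$
In other words, $v$ satisfies (9) with equality. Also $v_0=0$ and $v_{N+1}\ge0$.

Subtracting, we find that $E(t)=\max_{1\le k\le N}(D_k(t)-v_k(t))_+$ satisfies $E(t)\le N\gamma\int_0^tE(s)\,ds$. Hence $E=0$, which is the first bound. The second follows as in (8). ∎

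## 4. Two remarks

**The order $1/N$ is optimal.** Let $\nu$ be a law of full support on $\Lambda$. Take $\kappa\equiv C$ and $q(x,y)=\alpha\nu(y)$ for distinct $x,y\in\Lambda$. Then $\nu$ is the QSD. The stationarity equations for one and two particles give $\pi_1=\nu$ and
$$\pi_2=(1-w)\,\nu^{\otimes2}+w\sum_x\nu(x)\delta_{(x,x)},\qquad w=\frac{C}{\alpha(N-1)+C}.$$
So $D_2=w\,(1-\sum_x\nu(x)^2)$ has exact order $1/N$, and the left side of (2) is at least $\operatorname{Var}_\nu(f)/N$.

**The proof also works under the hypothesis of Cloez and Thai.** Put $c=\inf\kappa$, $C'=C-c$ and
$$\lambda=\inf_{x\ne x'}\Big(q(x,x')+q(x',x)+\sum_{y\in\Lambda\setminus\{x,x'\}}q(x,y)\wedge q(x',y)\Big)\ \ge\ \alpha.$$
The hypothesis in [2] is $\lambda>C'$. Two changes to the moves cover this case, with total rate $\gamma=2\beta+C$.

First, replace reset and walk by a single move of rate $2\beta$, with stochastic matrix $P$ given by $P(x,y)=q(x,y)/(2\beta)$ for $y\ne x$. Since $P(x,x)\ge\frac12\ge P(x',x)$, any two rows of $P$ overlap in mass at least $\lambda/(2\beta)$. Split a signed measure $\omega$ into a part of mass zero and norm $\|\omega\|_1-|\omega(\Lambda)|$, and a part of constant sign. This gives Dobrushin's inequality
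$$2\beta\,\|\omega P\|_1\le(2\beta-\lambda)\|\omega\|_1+\lambda\,|\omega(\Lambda)|.$$
Apply it to $\rho_k-\mu^{\otimes k}$ in coordinate $i$, and sum over the other coordinates. The move then contributes at most $(2\beta-\lambda)D_k+\lambda D_{k-1}$ in the lemma.

Second, split the copy move into a forced copy of rate $c$, which reads only $z$, and a copy of rate $C'$ accepted with probability $(\kappa(x)-c)/C'$. The latter is absent if $C'=0$. Together they contribute at most $cD_k+C'D_{k+1}+Cp$.

The kernel $K^N$ is still a strict contraction, because it dominates a positive multiple of $P^{\otimes N}$, whose rows overlap in mass at least $(\lambda/(2\beta))^N$. The factor in (6) becomes $1-(\lambda-C')/\gamma$, and (7) becomes $\lambda u_k\le C'u_{k+1}+C(k-1)$. The same induction gives
$$d(\pi_k,\nu^{\otimes k})\le\frac{1}{N-1}\left[\binom k2\frac{C}{\lambda-C'}+k\,\frac{CC'}{(\lambda-C')^2}\right],$$
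and (8) again gives a mean square error of order $1/N$.
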